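\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\qmin}{q_{\mathsf{min}}}
\newcommand{\isdef}{\coloneqq}
\newcommand{\relto}{\,\|\,}
\DeclareMathOperator{\osc}{osc}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
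\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\allowdisplaybreaks

\title{Long-range PCA and IPS with stationary Bernoulli measures\\ are rapidly forgetful up to the summability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcovici and Taati proved that finite-range probabilistic cellular automata and interacting particle systems with positive rates and a stationary Bernoulli measure are exponentially ergodic. We prove the same for systems of unbounded range, assuming only that the influences of the individual sites on the transition rule are summable. No moment or smallness condition is needed. The exponent that we obtain is strictly larger than the earlier one, and it is optimal when the marginal is a fair coin.
In discrete time, summability is the exact threshold. In every dimension, and below every non-summable decreasing radial bound on the influences, we construct a translation-invariant automaton with a continuous, strictly positive rule that has both a Bernoulli and a non-Bernoulli stationary measure.
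\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet with at least two symbols, and let $d\geq1$. A \emph{transition rule} is a continuous map $x\mapsto\varphi(x,\cdot)$ from $\Sigma^{\ZZ^d}$ to the probability distributions on $\Sigma$. Its copy at site $k$ is $\varphi_k(x,\cdot)\isdef\varphi(\sigma^kx,\cdot)$, where $(\sigma^kx)_i\isdef x_{k+i}$. In the \emph{probabilistic cellular automaton} (PCA) with rule $\varphi$, all sites are updated at once and independently, site $k$ receiving a sample from $\varphi_k(x,\cdot)$. In the \emph{interacting particle system} (IPS) with rule $\varphi$, each site performs this update at the ticks of its own rate-$1$ Poisson clock. In both cases, $\mu\Phi^t$ denotes the distribution at time $t$ when the initial distribution is~$\mu$.

The rule may depend on infinitely many sites. The \emph{influence} of site $j$ is
\[
 \delta(j)\isdef\sup\big\{\norm{\varphi(x,\cdot)-\varphi(x',\cdot)}_\TV : x_i=x'_i\text{ for all }i\neq j\big\}\;,
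\]
and we say that $\varphi$ has \emph{summable influences} if $\Delta\isdef\sum_j\delta(j)<\infty$.

We consider strictly positive rules for which a Bernoulli measure $\lambda=\bigotimes_{k\in\ZZ^d}q$ is stationary. Then $\qmin\isdef\min_bq(b)$ is positive. Two constants govern the speed of convergence:
\[
 \kappa\isdef\min_{x,b}\frac{\varphi(x,b)}{q(b)}\in(0,1]\;,\qquad
 \varrho\isdef\inf_{p\neq q}\frac{D(p\relto q)+D(q\relto p)}{D(p\relto q)}\;,
\]
where $D$ denotes relative entropy. We always have $\varrho\geq1+\qmin$, and $\varrho=2$ when $q$ is a fair coin (Lemma~\ref{lem:rho}).

\begin{theorem}[Exponential ergodicity of PCA with summable influences]\label{thm:PCA}
Let $\Phi$ be a PCA whose rule is strictly positive and has summable influences, and let $\lambda$ be a stationary Bernoulli measure for $\Phi$. For every $0<\beta<\frac{\varrho}{2}\log\frac1{1-\kappa}$, there is a constant $\alpha\geq1$ such that
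\begin{equation}\label{eq:main}
 \norm{(\mu\Phi^t)_J-\lambda_J}_\TV\leq\alpha\,\ee^{-\beta t}\abs{J}^{1/2}
\end{equation}
for all initial measures $\mu$, all finite $J\subseteq\ZZ^d$ and all $t\geq0$.
\end{theorem}

In continuous time, summability of the influences is the standard condition under which the process is constructed~\cite[Theorem~I.3.9]{Liggett}. It turns out that no further decay is needed.

\begin{theorem}[Exponential ergodicity of IPS with summable influences]\label{thm:IPS}
Let $\Phi$ be an IPS whose rule is strictly positive and has summable influences, and let $\lambda$ be a stationary Bernoulli measure for $\Phi$. For every $0<\beta<\frac{\varrho}{2}\kappa$, there is a constant $\alpha\geq1$ such that~\eqref{eq:main} holds for all $\mu$, $J$ and $t$.
\end{theorem}

Let $t_{\mathsf{mix}}(J,\varepsilon)$ be the time from which the left-hand side of~\eqref{eq:main} stays below $\varepsilon$ for all $\mu$.

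\begin{corollary}[Mixing times]
In the setting of either theorem, for every non-empty finite $J$ and $0<\varepsilon<1$,
\[
 t_{\mathsf{mix}}(J,\varepsilon)\leq\frac{1}{2\beta}\log\abs{J}+\frac1\beta\log\frac\alpha\varepsilon+1\;.
\]
\end{corollary}

For fair coins, the range of $\beta$ cannot be enlarged beyond its endpoint in any of these statements (Example~\ref{exp:noise}).

A PCA is well defined for every continuous rule, so one may hope to drop the summability assumption from Theorem~\ref{thm:PCA}. Our last result shows that this is impossible, however slowly the sum diverges. We write $\abs{j}$ for the maximum norm of $j\in\ZZ^d$.

\begin{theorem}[Non-ergodicity beyond summability]\label{thm:sharp}
Let $d\geq1$, and let $a\colon\NN\to[0,\infty)$ be non-increasing with $\sum_{j\in\ZZ^d}a(\abs{j})=\infty$. There is a $d$-dimensional PCA on four symbols, with a continuous, strictly positive rule satisfying $\delta(j)\leq a(\abs{j})$ for all $j$, for which the uniform Bernoulli measure is stationary but is not the only stationary measure. All its transition probabilities can be taken arbitrarily close to $1/4$.
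\end{theorem}

Thus, for positive-rate PCA with a stationary Bernoulli measure, a non-increasing bound $\delta(j)\leq a(\abs j)$ forces ergodicity if and only if it is summable. For instance, $\delta(j)=O(\abs{j}^{-s})$ suffices if and only if $s>d$.

The closest earlier work is that of Marcovici and Taati~\cite{MT}. They proved~\eqref{eq:main} for rules of finite range, with $(\operatorname{diam}J)^{d/2}$ in place of $\abs{J}^{1/2}$. Their proofs give the above ranges of $\beta$ with $1$ in place of $\varrho$. They also anticipated an extension to weak long-range dependence, without proposing a condition. Their work extends results on noisy surjective cellular automata~\cite{MST,Taati}. Earlier, Ram\'irez proved the uniqueness of a stationary product measure for finite-range, positive-rate spin systems in dimensions one and two~\cite{Ramirez02}. He also proved exponential ergodicity for finite-range diffusions with a stationary Gibbs measure that satisfies a logarithmic Sobolev inequality~\cite{Ramirez09}. Criteria of Dobrushin type, such as~\cite[Theorem~I.4.1]{Liggett}, allow unbounded range but require the total influence to be small.

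As in~\cite{MT}, we separate from the rule a noise component that dissipates relative entropy. The argument in~\cite{MT} then uses the fact that a site is, up to a negligible error, influenced by only polynomially many sites in time $t$. This is not available for summable influences. We show instead that the entropy entering a finite region $\Lambda$ is at most a constant times
\[
 \sum_{k\in\Lambda}\sum_{j\notin\Lambda}\delta(j-k)\,h_j\;,
\]
where $h_j$ is the conditional relative entropy of site $j$. This bound is linear in both the influences and the entropies. After averaging over a nested family of regions adapted to $\delta$, it is therefore dominated by the dissipation. Estimating the entropy flow through nested regions goes back to Holley and Stroock~\cite{HS}, and weighted sums of local entropies were used by Fritz~\cite{Fritz}. Our flow estimate uses Marton's coupling~\cite{Marton}. In discrete time, we interpolate along this coupling, in the spirit of~\cite{GRST}, while gradually removing the noise.

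The example in Theorem~\ref{thm:sharp} is built from majority votes on a hierarchy of scales, an idea due to Bramson and Kalikow~\cite{BK}. The additional difficulty is to keep the Bernoulli measure exactly stationary while using the same rule at every site.

Section~\ref{sec:prelim} fixes the notation and recalls the coupling. Section~\ref{sec:tools} treats dissipation and weighted entropy. Sections~\ref{sec:PCA} and~\ref{sec:IPS} contain the proofs of Theorems~\ref{thm:PCA} and~\ref{thm:IPS}. Section~\ref{sec:examples} contains examples, the proof of Theorem~\ref{thm:sharp} and two open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Configurations, kernels, generators}

The marginal of a measure $\mu$ on $J$ is denoted by $\mu_J$. A function is \emph{local} if it depends on finitely many sites. We write $x^{k,b}$ for the configuration obtained from $x$ by putting symbol $b$ at site $k$.

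The kernel of the PCA with rule $\varphi$ is $\Phi(x,\cdot)\isdef\bigotimes_k\varphi_k(x,\cdot)$. It maps continuous functions to continuous functions. When $\Delta<\infty$, the IPS with rule $\varphi$ is a Feller process whose generator acts on local functions by
\[
 (Lf)(x)=\sum_{k\in\ZZ^d}\sum_{b\in\Sigma}\varphi_k(x,b)\big(f(x^{k,b})-f(x)\big)
\]
(see~\cite[Theorem~I.3.9]{Liggett}). In particular, $\frac{\dd}{\dd t}(\mu\Phi^t)(f)=(\mu\Phi^t)(Lf)$ for local $f$.

Changing one site at a time and using continuity, we get
\begin{equation}\label{eq:lip}
 \norm{\varphi_k(x,\cdot)-\varphi_k(x',\cdot)}_\TV\leq\sum_{j:\,x_j\neq x'_j}\delta(j-k)\;.
\end{equation}

\subsection{Relative entropy}

We write $D_J(\mu)\isdef D(\mu_J\relto\lambda_J)$. We freely use the chain rule, convexity, the data processing inequality, and Pinsker's inequality $2\norm{p-q}_\TV^2\leq D(p\relto q)$ (see~\cite{CT}).

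\begin{lemma}[The constant $\varrho$]\label{lem:rho}
We have $\varrho\geq1+\qmin$. If $q=(\frac12,\frac12)$, then $\varrho=2$.
\end{lemma}
\begin{proof}
The first claim follows from
\[
 D(p\relto q)\leq\sum_b\frac{(p(b)-q(b))^2}{q(b)}\leq\frac{2\norm{p-q}_\TV^2}{\qmin}\leq\frac{D(q\relto p)}{\qmin}\;.
\]
For the second, take $p=(\frac{1+u}2,\frac{1-u}2)$ and compare $D(p\relto q)=\sum_{n\geq1}\frac{u^{2n}}{2n(2n-1)}$ with $D(q\relto p)=\sum_{n\geq1}\frac{u^{2n}}{2n}$.
\end{proof}

Suppose that an enumeration $k_1,k_2,\ldots$ of $\ZZ^d$ is given. The sets $\Lambda_n\isdef\{k_1,\ldots,k_n\}$ are its \emph{initial segments}. For $X\sim\mu$, let $X_{\prec j}$ be the pattern on the sites preceding $j$, and let $p_j$ be the conditional distribution of $X_j$ given $X_{\prec j}$. Define
\[
 h_j(\mu)\isdef\EE\,D(p_j\relto q)\in[0,\log(1/\qmin)]\;.
\]
By the chain rule, $D_\Lambda(\mu)=\sum_{j\in\Lambda}h_j(\mu)$ for every initial segment $\Lambda$. The \emph{inflow} into $\Lambda$ is
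\[
 B_\Lambda(\mu)\isdef\sum_{k\in\Lambda}\sum_{j\notin\Lambda}\delta(j-k)\,h_j(\mu)\;.
\]

\subsection{Marton's coupling}

\begin{lemma}[Coupling with equilibrium outside a region]\label{lem:marton}
Let $\Lambda$ be an initial segment. There is a coupling of $X\sim\mu$ and $X'\sim\mu_\Lambda\otimes\lambda_{\ZZ^d\setminus\Lambda}$ in which $X'_\Lambda=X_\Lambda$, the symbols $X'_j$ are independent given $X$, and the variables $r_j\isdef\PP(X'_j\neq X_j\mid X)$ satisfy $\EE\,r_j^2\leq h_j(\mu)/\qmin$.
\end{lemma}
\begin{proof}
Given $X$, treat the sites $j\notin\Lambda$ independently. Let $X'_j\isdef X_j$ with probability $\min\{1,q(X_j)/p_j(X_j)\}$, and otherwise draw $X'_j$ from the normalization of $(q-p_j)_+$. Given $(X_{\prec j},X'_{\prec j})$, the symbol $X_j$ has distribution $p_j$, so $X'_j$ has distribution $q$. Hence $X'$ has the required distribution. Moreover,
\[
 \EE[r_j^2\mid X_{\prec j}]=\sum_{b:\,p_j(b)>q(b)}\frac{(p_j(b)-q(b))^2}{p_j(b)}\leq\frac{\norm{p_j-q}_\TV^2}{\qmin}\leq\frac{D(p_j\relto q)}{\qmin}\;.\qedhere
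\]
\end{proof}

\section{Entropy dissipation and weighted entropy}\label{sec:tools}

\subsection{Dissipation by noise}

Let $\Lambda$ be finite, let $\nu$ be a strictly positive distribution on $\Sigma^\Lambda$, and let $g\isdef\log(\nu/\lambda_\Lambda)$. Denote by $\nu_k^y$ the conditional distribution under $\nu$ of the symbol at $k$ given $y_{\Lambda\setminus\{k\}}$, and by $Q_k$ the kernel that resamples site $k$ from $q$. Since $g(y)-\log\big(\nu^y_k(y_k)/q(y_k)\big)$ does not depend on $y_k$, we have
\[
 I_k(\nu)\isdef(\nu-\nu Q_k)(g)=\sum_y\nu(y)\big(D(\nu_k^y\relto q)+D(q\relto\nu_k^y)\big)\;.
\]
Let $\nabla_kg(y)\isdef\max_{b,b'}\abs{g(y^{k,b})-g(y^{k,b'})}$. The first part of the next lemma is the usual tensorization of the modified logarithmic Sobolev inequality.

\begin{lemma}[Dissipation]\label{lem:diss}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{k\in\Lambda}I_k(\nu)\geq\varrho\,D(\nu\relto\lambda_\Lambda)$.
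\item If $0<c\leq\qmin$ and $\nu^y_k(b)\geq c$ for all $y$ and $b$, then $\nu\big((\nabla_kg)^2\big)\leq2c^{-2}I_k(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $I_k(\nu)\geq\varrho\sum_y\nu(y)D(\nu^y_k\relto q)$. Order $\Lambda$ arbitrarily. By convexity, the last sum does not increase if we condition only on the sites preceding $k$. Now sum over $k$ and use the chain rule.

(ii) The logarithm is $c^{-1}$-Lipschitz on $[c,1]$, so $\nabla_kg(y)\leq2c^{-1}\norm{\nu^y_k-q}_\TV$. Apply Pinsker's inequality.
\end{proof}

\subsection{Averaging over regions}

\begin{lemma}[Adapted weights]\label{lem:weight}
Suppose that $\Delta<\infty$. For every $\varepsilon>0$, there is a summable function $w\colon\ZZ^d\to(0,\infty)$ with $w(0)\geq1$ such that
\begin{equation}\label{eq:weight}
 \sum_k\delta(j-k)\big(w(k)-w(j)\big)_+\leq\varepsilon\,w(j)\qquad\text{for every }j\in\ZZ^d\;.
\end{equation}
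\end{lemma}
\begin{proof}
Choose $R$ so that the restriction $\delta'$ of $\delta$ to $\{\abs j>R\}$ has sum at most $\varepsilon/4$. Choose $\eta>0$ with $\Delta(\ee^{\eta R}-1)\leq\varepsilon/2$. Let $u(j)\isdef\ee^{-\eta\abs j}$ and
\[
 w\isdef\sum_{n\geq0}(2/\varepsilon)^n\,(\delta')^{*n}*u\;,
\]
where $*$ denotes convolution. The series converges in $\ell^1$, and $\delta'*w\leq(\varepsilon/2)w$. This bounds the terms of~\eqref{eq:weight} with $\abs{j-k}>R$. Since $w$ is a non-negative combination of translates of $u$, we have $w(k)\leq\ee^{\eta\abs{j-k}}w(j)$. The remaining terms therefore contribute at most $(\varepsilon/2)w(j)$.
\end{proof}

\begin{proposition}[Weighted entropy]\label{prop:F}
Suppose that $\Delta<\infty$. For every $\varepsilon>0$, there is a constant $A$ with the following property. For every non-empty finite $J$, there are an enumeration of $\ZZ^d$ and numbers $c_n\geq0$ such that $F(\mu)\isdef\sum_nc_nD_{\Lambda_n}(\mu)$ satisfies
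\[
 D_J(\mu)\leq F(\mu)\leq A\abs J\qquad\text{and}\qquad\sum_nc_nB_{\Lambda_n}(\mu)\leq\varepsilon F(\mu)
\]
for every $\mu$.
\end{proposition}
\begin{proof}
Take $w$ from Lemma~\ref{lem:weight}. The function $w_J\isdef\sum_{i\in J}w(\cdot-i)$ also satisfies~\eqref{eq:weight}, and $w_J\geq1$ on $J$. As $w_J$ is positive and summable, we can enumerate $\ZZ^d$ so that $w_J(k_n)$ is non-increasing and tends to $0$. Let $c_n\isdef w_J(k_n)-w_J(k_{n+1})$. Then
\[
 F(\mu)=\sum_jw_J(j)h_j(\mu)\leq\abs J\,\norm{w}_1\log(1/\qmin)\;.
\]
If $k_n$ is the last element of $J$, then $F(\mu)\geq w_J(k_n)D_{\Lambda_n}(\mu)\geq D_J(\mu)$. Finally, the sum of $c_n$ over all $n$ with $k\in\Lambda_n$ and $j\notin\Lambda_n$ is $(w_J(k)-w_J(j))_+$. Hence
\[
 \sum_nc_nB_{\Lambda_n}(\mu)=\sum_jh_j(\mu)\sum_k\delta(j-k)\big(w_J(k)-w_J(j)\big)_+\leq\varepsilon F(\mu)\;.\qedhere
\]
\end{proof}

\section{PCA with summable influences}\label{sec:PCA}

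Throughout this section, $\Phi$ and $\lambda$ are as in Theorem~\ref{thm:PCA}.

\subsection{Noise decomposition}

Fix $0<\tau<\log\frac1{1-\kappa}$. For $s\in[0,1]$, let $\Psi_s$ be the PCA with rule
\[
 \psi^s\isdef q+\ee^{\tau s}(\varphi-q)\;.
\]
Thus $\Psi_0=\Phi$, and increasing $s$ removes noise. We have $\psi^s\geq c\isdef\qmin\big(1-\ee^\tau(1-\kappa)\big)>0$, and the influences of $\psi^s$ are at most $\ee^\tau\delta$.

\begin{observation}[Stationarity after removing noise]\label{obs:stat}
$\lambda\Psi_s=\lambda$ for every $s\in[0,1]$.
\end{observation}
\begin{proof}
Expanding the products shows that $\lambda\Phi=\lambda$ is equivalent to $\int\prod_{k\in A}\big(\varphi_k(x,y_k)-q(y_k)\big)\lambda(\dd x)=0$ for all non-empty finite $A$ and all $y\in\Sigma^A$. These identities are unaffected when $\varphi-q$ is multiplied by a constant.
\end{proof}

\begin{lemma}[Effect of one input symbol]\label{lem:hybrid}
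There is a constant $C_0$ such that the following holds for every $s\in[0,1]$, every finite $\Lambda$ and every $g\colon\Sigma^\Lambda\to\RR$. If $x,x',x''$ agree outside a site $j$, then
\[
 \abs{\Psi_sg(x)-\Psi_sg(x')}\leq C_0\sum_{k\in\Lambda}\delta(j-k)\,(\Psi_s\nabla_kg)(x'')\;.
\]
\end{lemma}
\begin{proof}
Turn $\bigotimes_{k\in\Lambda}\psi^s_k(x,\cdot)$ into $\bigotimes_{k\in\Lambda}\psi^s_k(x',\cdot)$ one factor at a time. Replacing factor $k$ changes the mean of $g$ by at most $\ee^\tau\delta(j-k)$ times the mean of $\nabla_kg$ under the current product measure. The density of that measure with respect to $\bigotimes_{k\in\Lambda}\psi^s_k(x'',\cdot)$ is at most
\[
 \prod_{i\in\Lambda}\big(1+\ee^\tau\delta(j-i)/c\big)\leq\exp(\ee^\tau\Delta/c)\;.\qedhere
\]
\end{proof}

\subsection{Evolution of relative entropy}

\begin{proposition}[Decay with linear inflow]\label{prop:PCA}
For every $0<\gamma<\varrho\log\frac1{1-\kappa}$, there is a constant $C$ such that
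\[
 D_\Lambda(\mu\Phi)\leq\ee^{-\gamma}D_\Lambda(\mu)+C\,B_\Lambda(\mu)
\]
for every enumeration of $\ZZ^d$, every initial segment $\Lambda$ and every $\mu$.
\end{proposition}
\begin{proof}
Choose $\tau$ as above with $\tau>\gamma/\varrho$. Replacing $\mu$ by $\mu_{\Lambda_N}\otimes\lambda_{\ZZ^d\setminus\Lambda_N}$ leaves $h_j$ unchanged for $j\in\Lambda_N$ and makes it zero elsewhere. These measures converge weakly to $\mu$, and $\mu\mapsto D_\Lambda(\mu\Phi)$ is continuous. We may therefore assume that $\mu$ has this form. In the coupling of Lemma~\ref{lem:marton}, we then have $X'_j=X_j$ outside a fixed finite set.

Let $X^s$ be obtained from $X$ by replacing each $X_j$ with $X'_j$, independently with probability $s$. Let $\nu_s$ be the distribution on $\Lambda$ after applying $\Psi_s$ to $X^s$:
\[
 \nu_s(y)\isdef\EE\prod_{k\in\Lambda}\psi^s_k(X^s,y_k)\;,\qquad H(s)\isdef D(\nu_s\relto\lambda_\Lambda)\;.
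\]
Then $H(0)=D_\Lambda(\mu\Phi)$. The distribution $\nu_1$ is the image of $\mu_\Lambda$ under the kernel that completes a pattern with an independent sample from $\lambda$, applies $\Psi_1$, and restricts to $\Lambda$. This kernel preserves $\lambda_\Lambda$ by Observation~\ref{obs:stat}, so data processing gives $H(1)\leq D_\Lambda(\mu)$.

Each $\nu_s(y)$ is a smooth, positive function of $s$. Fix $s$, and write $g\isdef\log(\nu_s/\lambda_\Lambda)$ and $I_k\isdef I_k(\nu_s)$. We have $H'(s)=\sum_y g(y)\,\partial_s\nu_s(y)$. Differentiating the rule, for which $\partial_s\psi^s=\tau(\psi^s-q)$, and the distribution of $X^s$, we obtain
\[
 H'(s)=\tau\sum_{k\in\Lambda}I_k+\sum_{j\notin\Lambda}T_j\;,\qquad
 T_j\isdef\EE\Big[\Psi_sg\big((X^s)^{j,X'_j}\big)-\Psi_sg\big((X^s)^{j,X_j}\big)\Big]\;.
\]
By Lemma~\ref{lem:hybrid},
\[
 \abs{T_j}\leq C_0\sum_{k\in\Lambda}\delta(j-k)\,\EE\Big[\mathbf 1_{\{X'_j\neq X_j\}}\min_b\,(\Psi_s\nabla_kg)\big((X^s)^{j,b}\big)\Big]\;.
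\]
The minimum depends only on the symbols of $X^s$ outside $j$. Given $X$, it is therefore independent of the indicator. Hence the last expectation is at most
\[
 \EE\big[r_j\,(\Psi_s\nabla_kg)(X^s)\big]
 \leq(\EE\,r_j^2)^{1/2}\,\nu_s\big((\nabla_kg)^2\big)^{1/2}
 \leq\Big(\frac{2\,h_j(\mu)\,I_k}{c^2\qmin}\Big)^{1/2}\;.
\]
The first step uses the Cauchy--Schwarz and Jensen inequalities. The second uses Lemmas~\ref{lem:marton} and~\ref{lem:diss}(ii). The latter applies because the single-site conditional probabilities of $\nu_s$ are averages of values of $\psi^s$.

Let $b_k\isdef\sum_{j\notin\Lambda}\delta(j-k)h_j(\mu)^{1/2}$. By Cauchy--Schwarz, $\sum_{k\in\Lambda}b_k^2\leq\Delta B_\Lambda(\mu)$. With $C_1\isdef C_0(2/(c^2\qmin))^{1/2}$, we get
\begin{align*}
 H'(s)&\geq\sum_{k\in\Lambda}\big(\tau I_k-C_1b_kI_k^{1/2}\big)\\
 &\geq\frac\gamma\varrho\sum_{k\in\Lambda}I_k-\frac{C_1^2}{4(\tau-\gamma/\varrho)}\sum_{k\in\Lambda}b_k^2&&\text{(completing the square)}\\
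 &\geq\gamma H(s)-C\,B_\Lambda(\mu)\;.&&\text{(Lemma~\ref{lem:diss}(i))}
\end{align*}
Integrating the derivative of $\ee^{-\gamma s}H(s)$ over $[0,1]$ gives $H(0)\leq\ee^{-\gamma}H(1)+CB_\Lambda(\mu)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PCA}]
Choose $\gamma$ with $2\beta<\gamma<\varrho\log\frac1{1-\kappa}$, and take $C$ from Proposition~\ref{prop:PCA}. Choose $\varepsilon>0$ with $\ee^{-\gamma}+C\varepsilon\leq\ee^{-2\beta}$, and take $A$ and $F$ from Proposition~\ref{prop:F}. Summing Proposition~\ref{prop:PCA} over the regions $\Lambda_n$ with coefficients $c_n$ gives $F(\mu\Phi)\leq\ee^{-2\beta}F(\mu)$ for every $\mu$. Consequently,
\[
 D_J(\mu\Phi^t)\leq F(\mu\Phi^t)\leq A\abs J\,\ee^{-2\beta t}\;,
\]
and~\eqref{eq:main} follows from Pinsker's inequality.
\end{proof}

\section{IPS with summable influences}\label{sec:IPS}

Let $\Phi$ and $\lambda$ be as in Theorem~\ref{thm:IPS}, and write $\mu^t\isdef\mu\Phi^t$.

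\begin{proposition}[Decay with linear inflow]\label{prop:IPS}
For every $0<\kappa'<\kappa$, there is a constant $C$ such that
\[
 \frac{\dd}{\dd t}D_\Lambda(\mu^t)\leq-\varrho\kappa'D_\Lambda(\mu^t)+C\,B_\Lambda(\mu^t)
\]
for every enumeration of $\ZZ^d$, every initial segment $\Lambda$, every $\mu$ and every $t>0$.
\end{proposition}
\begin{proof}
If $y,y'\in\Sigma^\Lambda$ differ at exactly one site, then $\frac{\dd}{\dd t}\mu^t_\Lambda(y)\geq-\abs\Lambda\mu^t_\Lambda(y)+\kappa\qmin\,\mu^t_\Lambda(y')$. Hence $\mu^t_\Lambda$ is strictly positive for $t>0$, and $D_\Lambda(\mu^t)$ is continuously differentiable there.

Fix $t>0$, and let $\nu\isdef\mu^t_\Lambda$ and $f\isdef\nu/\lambda_\Lambda$. Let $(X,X')$ be the coupling of Lemma~\ref{lem:marton} for $\mu^t$. For $k\in\Lambda$, $y\in\Sigma^\Lambda$ and $b\in\Sigma$, define
\begin{align*}
 v_k(y,b)&\isdef\EE[\varphi_k(X,b)\mid X_\Lambda=y]-\kappa'q(b)\;,\\
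 v'_k(y,b)&\isdef\EE[\varphi_k(X',b)\mid X_\Lambda=y]-\kappa'q(b)\;,
\end{align*}
and $u_k(y,b)\isdef f(y^{k,b})/f(y)$. Both $v_k$ and $v'_k$ are at least $(\kappa-\kappa')\qmin$. We have
\[
 \frac{\dd}{\dd t}D_\Lambda(\mu^t)=\mu^t(L\log f)=-\kappa'\sum_{k}I_k(\nu)+\sum_{k,y,b}\nu(y)\,v_k\log u_k\;,
\]
where $k$ ranges over $\Lambda$. Given $X_\Lambda$, the configuration $X'$ is distributed according to $\lambda$ outside $\Lambda$. Since $\lambda$ is stationary, and is also preserved by each $Q_k$,
\[
 0=\lambda(Lf)=\sum_{k,y,b}\nu(y)\,v'_k\,(u_k-1)\;.
\]
For positive numbers $u,v,v'$, maximizing over $u$ gives
\[
 v\log u-v'(u-1)\leq v\log(v/v')-v+v'\leq(v-v')^2/v'\;.
\]
Subtracting the two identities and using Lemma~\ref{lem:diss}(i), we obtain
\[
 \frac{\dd}{\dd t}D_\Lambda(\mu^t)\leq-\varrho\kappa'D_\Lambda(\mu^t)+\frac1{(\kappa-\kappa')\qmin}\sum_{k,y,b}\nu(y)(v_k-v'_k)^2\;.
\]
By~\eqref{eq:lip}, $\abs{v_k-v'_k}\leq\EE\big[\sum_{j\notin\Lambda}\delta(j-k)r_j\mid X_\Lambda=y\big]$. Therefore, for every $k$ and $b$,
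\[
 \sum_y\nu(y)(v_k-v'_k)^2\leq\Delta\sum_{j\notin\Lambda}\delta(j-k)\,\EE\,r_j^2\leq\frac\Delta\qmin\sum_{j\notin\Lambda}\delta(j-k)\,h_j(\mu^t)\;.
\]
Summing over $k$ and $b$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IPS}]
Choose $\kappa'<\kappa$ with $\gamma\isdef\varrho\kappa'>2\beta$, and take $C$ from Proposition~\ref{prop:IPS}. Choose $\varepsilon>0$ with $\gamma-C\varepsilon\geq2\beta$, and take $A$ and $F$ from Proposition~\ref{prop:F}. Integrating Proposition~\ref{prop:IPS} gives
\[
 D_{\Lambda_n}(\mu^t)\leq\ee^{-\gamma t}D_{\Lambda_n}(\mu)+C\int_0^t\ee^{-\gamma(t-s)}B_{\Lambda_n}(\mu^s)\,\dd s\;.
\]
All terms are non-negative, so we can sum with coefficients $c_n$ to get
\[
 \ee^{\gamma t}F(\mu^t)\leq F(\mu)+C\varepsilon\int_0^t\ee^{\gamma s}F(\mu^s)\,\dd s\;.
\]
Since $F$ is bounded, Gr\"onwall's inequality yields $D_J(\mu^t)\leq F(\mu^t)\leq A\abs J\ee^{-2\beta t}$. We conclude with Pinsker's inequality.
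\end{proof}

\begin{remark}
Both proofs also apply to rules $\varphi_k$ that vary from site to site, provided that $\varphi_k\geq\kappa q$ and that~\eqref{eq:lip} holds with a common summable function $\delta$.
\end{remark}

\section{Examples and sharpness}\label{sec:examples}

\subsection{Systems with summable influences}

\begin{example}[Pure noise]\label{exp:noise}
Let $\Sigma=\{\pm1\}$, $0<\kappa<1$ and $\varphi(x,b)\isdef\kappa/2+(1-\kappa)\mathbf 1_{\{b=x_0\}}$. Start from the all-plus configuration. At time $t$, the symbols are independent with mean $m_t=(1-\kappa)^t$ for the PCA, and $m_t=\ee^{-\kappa t}$ for the IPS. The distance in~\eqref{eq:main} is then of order $\min\{1,m_t\abs J^{1/2}\}$. For fair coins, our bounds on the exponent and on the leading term of the mixing time are thus optimal.
\end{example}

\begin{example}[Second-order rules]\label{exp:second}
Let $\Sigma=\{\pm1\}^2$, and write configurations as pairs $(x,y)$. Let $0<\theta<1$, and let $(\gamma_j)_{j\in\ZZ^d}$ be absolutely summable. Draw the new signs $x'_k$ and $y'_k$ independently, with respective means $\theta y_k$ and $\theta x_k\tanh\big(\sum_j\gamma_jy_{k+j}\big)$. If $x$ is uniform, then so is $y'$, for every fixed $y$. Hence the uniform Bernoulli measure is stationary, and Theorem~\ref{thm:PCA} applies, regardless of the size of the couplings $\gamma_j$ and of how slowly their tails decay.
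\end{example}

\subsection{A non-ergodic PCA with a stationary Bernoulli measure}

We now prove Theorem~\ref{thm:sharp}. The idea is that a bias at finitely many sites can be sustained by a much weaker bias far away, if each of these sites follows a weighted vote of distant symbols. When the votes are odd functions of disjoint sets of symbols, the uniform measure remains stationary. Repeating this pushes the source of the bias to infinity. Since the rule must be the same everywhere, each site has to infer its role from the configuration. We therefore use two layers, as in Example~\ref{exp:second}. The layer $y$ tells the sites where they are, and the layer $x$ supplies the votes.

Fix $a$ as in the theorem and $0<\theta\leq\min\{1/10,\,a(0)/2\}$. Let $\Sigma\isdef\{\pm1\}^2$, and write configurations as $\xi=(x,y)$. Let $\lambda$ be the uniform Bernoulli measure and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\lambda)$. For a function $f$ of the configuration, let $f_k\isdef f\circ\sigma^k$, and let $\osc_jf$ be the largest change in $f$ caused by modifying site $j$.

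A \emph{drift} is a family $u=(u_k)_{k\in\ZZ^d}$ of continuous functions with values in $[-1,1]$. Under the kernel $P_u$, all new signs are independent, with
\[
 \EE\,x'_k=\theta y_k\;,\qquad\EE\,y'_k=u_k(x,y)\;.
\]
This kernel is Feller, so it has a stationary measure. A single function $m$ defines the drift $(m_k)$, for which $P_m$ is a PCA. For $b\in\RR^{\ZZ^d}$, we write $m+b$ for the drift $(m_k+b_k)$.

\begin{observation}[Limits of stationary measures]\label{obs:limit}
Let $u$ and $u^1,u^2,\ldots$ be drifts, and let $\nu_i$ be stationary for $P_{u^i}$. If $\nu_i\to\nu$ weakly and $\nu_i(\abs{u^i_k-u_k})\to0$ for every $k$, then $\nu$ is stationary for $P_u$.
\end{observation}
\begin{proof}
If $f$ depends only on a finite set $J$, then $P_uf$ is continuous and $\abs{P_{u^i}f-P_uf}\leq\norm f_\infty\sum_{k\in J}\abs{u^i_k-u_k}$.
\end{proof}

In the next definition, $b$ is an external field that sustains a bias at the origin, and $\chi$ marks the sites whose $x$-symbols are not yet used in any vote.

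\begin{definition}[Stage]
A \emph{stage} is a triple $(m,\chi,b)$, where $m$ is a local function, $\chi$ is a $\{0,1\}$-valued local function of $y$, and $b\in\RR^{\ZZ^d}$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\norm m_\infty+\norm b_\infty<\theta$ and $\lambda(\chi)>1/2$.
\item For every $y$ and every non-empty finite $A$, the product $\prod_{k\in A}m_k(x,y)$ has mean zero when $x$ is uniform.
\item If $\chi_j(y)=1$, then none of the functions $m_k(\cdot,y)$ depends on $x_j$.
\item Every stationary measure $\nu$ of $P_{m+b}$ satisfies $\nu(y_0)>\theta/4$.
\end{enumerate}
\end{definition}

\begin{proposition}[Weakening the external field]\label{prop:stage}
For every stage $(m,\chi,b)$ and every $\varepsilon>0$, there is a stage $(m+n,\widetilde\chi,\widetilde b)$ with
\[
 \norm n_\infty\leq\norm b_\infty\;,\qquad\norm{\widetilde b}_\infty\leq\varepsilon\;,\qquad\osc_jn\leq\varepsilon\,a(\abs j)\quad\text{for all }j\;.
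\]
\end{proposition}

The proof needs two lemmas. The first is where non-summability is used. An \emph{$L$-cube} is a set of the form $Lk+\{0,\ldots,L-1\}^d$ with $k\in\ZZ^d$.

\begin{lemma}[Spread-out weights]\label{lem:spread}
Let $L,M\geq1$ be integers, let $\varepsilon>0$, and let $E\subseteq\ZZ^d$ be finite. There is a finitely supported probability vector $\omega$ on $\ZZ^d$ that vanishes on $E$, is constant on $L$-cubes, and satisfies $\omega_i\leq\varepsilon\,a(\abs j)$ whenever $\abs{i-j}\leq M$. In particular, $\norm\omega_\infty\leq\varepsilon\,a(0)$.
\end{lemma}
\begin{proof}
For an $L$-cube $Q$, let $a_Q\isdef a(M+\max_{i\in Q}\abs i)$. Then $\sum_Q\abs Qa_Q\geq\sum_ia(\abs i+L+M)=\infty$, because the spheres of radii $r$ and $r+L+M$ have comparable sizes. Choose finitely many cubes that avoid $E$ and for which $Z\isdef\sum\abs Qa_Q\geq1/\varepsilon$. Set $\omega\isdef a_Q/Z$ on each chosen cube $Q$, and $\omega\isdef0$ elsewhere.
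\end{proof}

The second lemma describes the response to a weak field. Fix a stage $(m,\chi,b)$, let $P\isdef P_m$, and let $r_0\geq1$ be an integer such that $m$ and $\chi$ depend only on the sites with $\abs j\leq r_0$. For small $p>0$, put
\[
 \tau\isdef\lceil(\log p)^2\rceil\geq2\;,\qquad R\isdef(\tau+1)r_0\;,\qquad\Gamma_v(f)\isdef\sum_{s=0}^{\tau-1}\langle P^sf,y_v\rangle\;.
\]

\begin{lemma}[Linear response]\label{lem:response}
We have $\lambda P=\lambda$. Moreover, for $f\in\{y_0,\chi x_0\}$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\abs{\Gamma_v(f)}\leq2$ for all $v$, and $\Gamma_v(f)=0$ for $\abs v>R$.
\item $\Gamma_0(y_0)\geq8/9$, $\abs{\Gamma_v(y_0)}\leq1/9$ for $v\neq0$, and $\Gamma_0(\chi x_0)\geq\theta/3$.
\item As $p\to0$, uniformly in $\xi$, in $i\in\ZZ^d$ and in $\pi\in\{\pm1\}^{\ZZ^d}$,
\[
 (P_{m+p\pi}^{\,\tau}f_i)(\xi)=p\sum_v\pi_{i+v}\Gamma_v(f)+o(p)\;.
\]
\end{enumerate}
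\end{lemma}
\begin{proof}
Let $P^\circ$ be the PCA in which $x'_k$ and $y'_k$ are independent with means $y_k$ and $m_k/\theta$. If $\phi$ is a product of $N\geq1$ distinct signs, then $P\phi=\theta^NP^\circ\phi$, and $\lambda(P^\circ\phi)=0$ by (S2). Thus $P$ and $P^\circ$ both preserve $\lambda$, and $P^\circ$ is a contraction of $L^2(\lambda)$. Expanding in such products gives $\norm{P^sf}_2\leq\theta^s\norm f_2$ whenever $\lambda(f)=0$.

Both choices of $f$ have mean zero and are bounded by $1$, and $P^sf$ depends only on the sites with $\abs j\leq(s+1)r_0$. Since $\sum_{s\geq1}\theta^s\leq1/9$, we obtain (i) and the first two bounds in (ii). For the third, note that $\langle\chi x_0,y_0\rangle=0$ and $\langle P(\chi x_0),y_0\rangle=\theta\lambda(P\chi)=\theta\lambda(\chi)$. Hence $\Gamma_0(\chi x_0)\geq\theta/2-\theta/9$.

For (iii), we may take $i=0$ by translation. Allow a separate field $z_{v,s}$ at site $v$ in the step that ends at time $\tau-s$. The mean of $f$ at time $\tau$ is a multi-affine polynomial in the $N\isdef\tau(2R+1)^d$ variables $z_{v,s}$ with $\abs v\leq R$ and $0\leq s<\tau$. Differentiating in one variable replaces the distribution of one sign by a signed measure with weights $\pm1/2$. All coefficients are therefore bounded by $1$. When $\abs{z_{v,s}}=p$, the terms of degree at least two contribute at most $(1+p)^N-1-Np=o(p)$.

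Theorem~\ref{thm:PCA} applies to $P$, with some exponent $\beta>0$. The constant term is thus $P^\tau f(\xi)=O(\ee^{-\beta\tau})=o(p)$. The coefficient of $z_{v,s}$ is $P^{\tau-s}(\partial_vP^sf)(\xi)$, where $\partial_vg\isdef\frac12(g|_{y_v=1}-g|_{y_v=-1})$. We claim that it differs from $\lambda(\partial_vP^sf)=\langle P^sf,y_v\rangle$ by $O(R^{d/2}\ee^{-\beta\tau/2})$. For $s<\tau/2$, this is Theorem~\ref{thm:PCA} at time $\tau-s$. For $s\geq\tau/2$, both numbers are bounded by $\norm{P^sf}_\infty=O(\ee^{-\beta\tau/2})$. Since $NR^{d/2}\ee^{-\beta\tau/2}\to0$, part (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
There are a box $W\isdef\{k:\abs k\leq w\}$ and a number $\eta>0$ such that, for every drift $u$ and every stationary measure $\nu$ of $P_u$,
\begin{equation}\label{eq:robust}
 \max_{k\in W}\nu\big(\abs{u_k-m_k-b_k}\big)\leq\eta\quad\Longrightarrow\quad\nu(y_0)>\theta/4\;.
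\end{equation}
Otherwise, letting $w\to\infty$ and $\eta\to0$, compactness and Observation~\ref{obs:limit} would contradict (S4). We will construct $n$ so that, under a weak field $\widetilde b=p\pi$, it reproduces $b$ on $W$ with high probability.

\medskip\noindent\emph{Step 1: Parameters.}
Let $\zeta\isdef\theta/100$. We make the following choices in order.
\begin{enumerate}[label=(\alph*)]
\item Choose $0<p<\min\{\varepsilon,\ \eta/2,\ \theta-\norm m_\infty-\norm b_\infty\}$ so that the error in Lemma~\ref{lem:response}(iii) is at most $\zeta p$. This fixes $\tau$ and $R$. Let $K\isdef4/(\theta p)$.
\item Choose an integer $L$ and a number $\varepsilon'>0$ such that
\begin{equation}\label{eq:params}
 \frac{2\tau(2R+2w+1)^d}{L^d}\leq\zeta p\;,\qquad
 \frac{4(2R+1)^{2d}\,\varepsilon'}{\zeta^2}<1\;,\qquad
 \frac{(4R+1)^d\,\varepsilon'}{(\zeta p)^2}\leq\frac\eta4\;.
\end{equation}
\item Using Lemma~\ref{lem:spread}, choose probability vectors $\omega^k$ for $k\in W$, constant on $L$-cubes and with disjoint finite supports, such that $\norm{\omega^k}_\infty\leq\varepsilon'/(2\abs W)$ and, for all $j$,
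\[
 2K(2r_0+1)^d\max_{\abs{i-j}\leq r_0+w}\omega^k_i\leq\frac{\varepsilon\,a(\abs j)}{2\abs W}\;.
\]
Let $r$ be an integer such that all these supports lie in $\{\abs j\leq r\}$.
\item Choose an integer $\ell\geq L+2(R+w+r)$ with $(2r+1)^d/(\ell+1)^d<\lambda(\chi)-1/2$.
\item Using Lemma~\ref{lem:spread} again, choose a finitely supported probability vector $\omega^*$, constant on $L$-cubes, such that $(2\ell+1)^d\norm{\omega^*}_\infty\leq\varepsilon'/2$ and, for all $j$,
\[
 4K\max_{\abs{i-j}\leq\ell+w}\omega^*_i\leq\frac{\varepsilon\,a(\abs j)}{2\abs W}\;.
\]
\end{enumerate}
A \emph{test} is a triple $(\omega,f,z)$ of the form $(\omega^k,\chi x_0,0)$ with $k\in W$, or $(\omega^*,y_0,z)$ with $\abs z\leq\ell$. The sum of $\norm\omega_\infty$ over all tests is at most $\varepsilon'$. We finally choose $\pi\in\{\pm1\}^{\ZZ^d}$ such that every test satisfies
\begin{equation}\label{eq:pattern}
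 \abs[\Big]{\sum_{v\neq-z}\Gamma_v(f)\sum_j\omega_j\pi_j\pi_{j+z+v}}\leq\zeta\;.
\end{equation}
To see that this is possible, draw $\pi$ uniformly. Each inner sum has orthogonal terms, so its second moment is $\sum_j\omega_j^2\leq\norm\omega_\infty$. By Lemma~\ref{lem:response}(i), the left-hand side has second moment at most $4(2R+1)^{2d}\norm\omega_\infty$. By Chebyshev's inequality and~\eqref{eq:params}, the probability that some test fails is less than $1$.

\medskip\noindent\emph{Step 2: The new rule.}
Write $[t]_\alpha^{\alpha'}\isdef\min\{\alpha',\max\{\alpha,t\}\}$, and define
\begin{align*}
 U&\isdef\sum_j\omega^*_j\pi_jy_j\;,&G&\isdef\Big[K\Big(U-\max_{0<\abs z\leq\ell}U_z\Big)\Big]_0^1\;,\\
 V^k&\isdef\sum_j\omega^k_j\pi_j\chi_jx_j\;,&n&\isdef\sum_{k\in W}b_k\,\big(G\cdot[KV^k]_{-1}^1\big)\circ\sigma^{-k}\;.
\end{align*}
Call $z$ a \emph{centre} if $G_z>0$. This depends only on $y$. At a centre, $U_z$ is strictly larger than $U_{z'}$ for all $z'\neq z$ within distance $\ell$. Hence, in every configuration, distinct centres are more than $\ell$ apart. It follows that $n_i=0$ unless $i=z+k$ for some centre $z$ and some $k\in W$. In that case, the pair $(z,k)$ is unique and
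\begin{equation}\label{eq:ni}
 n_i=b_k\,G_z\,[KV^k_z]_{-1}^1\;.
\end{equation}
In particular, $\norm n_\infty\leq\norm b_\infty$. The left-hand sides of the displays in (c) and (e) bound $\osc_j$ of $[KV^k]_{-1}^1\circ\sigma^{-k}$ and of $G\circ\sigma^{-k}$, respectively. Since all factors are bounded by $1$, we get $\osc_jn\leq\varepsilon\,a(\abs j)$.

Let $\widetilde b\isdef p\pi$. Let $\widetilde\chi\isdef\chi$ if there is no centre within distance $r$ of the origin, and $\widetilde\chi\isdef0$ otherwise. Both $n$ and $\widetilde\chi$ are local.

\medskip\noindent\emph{Step 3: Conditions \textup{(S1)--(S3)}.}
A box of side $\ell+1$ contains at most one centre, so $\lambda(G>0)\leq(\ell+1)^{-d}$. Together with (a) and (d), this gives (S1).

Fix $y$. By~\eqref{eq:ni}, for $i=z+k$ the function $n_i(\cdot,y)$ is an odd function of the restriction of $x$ to
\[
 E_i\isdef\{z+j:\omega^k_j>0,\ \chi_{z+j}(y)=1\}\;.
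\]
This set lies within distance $r$ of $z$, which gives (S3). The sets $E_i$ are pairwise disjoint, because the supports of the $\omega^k$ are disjoint and $\ell\geq2r$. Moreover, no function $m_{i'}(\cdot,y)$ depends on any of them.

Now expand $\prod_{i\in A}(m_i+n_i)$. The term $\prod_{i\in A}m_i$ has mean zero by assumption. Every other non-zero term contains some factor $n_i$, and changes sign when $x$ is flipped on $E_i$. This proves (S2).

\medskip\noindent\emph{Step 4: Condition \textup{(S4)}.}
Let $\nu$ be stationary for $P_{m+n+p\pi}$. Run a chain $(\xi^t)$ with this kernel and a chain $(\bar\xi^t)$ with kernel $P_{m+p\pi}$, both starting from $\xi^0\sim\nu$. Generate them from the same independent uniform variables, one for each sign and each time. For a test $(\omega,f,z)$, consider the statistic
\[
 S\isdef\sum_j\omega_j\pi_jf_{j+z}\;.
\]
These statistics are exactly $V^k$ for $k\in W$ and $U_z$ for $\abs z\leq\ell$.

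Call a site \emph{spoiled} if it is within distance $R+w$ of a centre of $\xi^t$ for some $0\leq t<\tau$. If $i$ is not spoiled, then $n$ vanishes at all sites within distance $R$ of $i$ at all these times. Induction on $t$ then shows that $\xi^t$ and $\bar\xi^t$ agree within distance $R-tr_0$ of $i$, so $f_i(\xi^\tau)=f_i(\bar\xi^\tau)$. By (d), at each time, at most one centre is within distance $R+w$ of a given translate of an $L$-cube. Such a translate thus contains at most $\tau(2R+2w+1)^d$ spoiled sites. Since $\omega$ is constant on $L$-cubes, \eqref{eq:params} gives
\begin{equation}\label{eq:err1}
 \abs{S(\xi^\tau)-S(\bar\xi^\tau)}\leq\zeta p\;.
\end{equation}
By Lemma~\ref{lem:response}(iii) and~\eqref{eq:pattern},
\begin{equation}\label{eq:err2}
 \abs[\big]{\EE[S(\bar\xi^\tau)\mid\xi^0]-p\,\Gamma_{-z}(f)}\leq2\zeta p\;.
\end{equation}
Given $\xi^0$, the variables $f_i(\bar\xi^\tau)$ and $f_{i'}(\bar\xi^\tau)$ are independent when $\abs{i-i'}>2R$. The conditional variance of $S(\bar\xi^\tau)$ is therefore at most $(4R+1)^d\norm\omega_\infty$. By Chebyshev's inequality and~\eqref{eq:params}, with probability at least $1-\eta/4$, every $S(\bar\xi^\tau)$ is within $\zeta p$ of its conditional mean.

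Combine this with~\eqref{eq:err1} and~\eqref{eq:err2}, and recall that $\xi^\tau\sim\nu$. With $\nu$-probability at least $1-\eta/4$, all tests satisfy $\abs{S-p\,\Gamma_{-z}(f)}\leq4\zeta p$. On this event, Lemma~\ref{lem:response}(ii) gives
\[
 V^k\geq p\Big(\frac\theta3-4\zeta\Big)\geq\frac1K\quad(k\in W)\;,\qquad
 U-U_z\geq p\Big(\frac79-8\zeta\Big)\geq\frac1K\quad(0<\abs z\leq\ell)\;.
\]
Thus $G=1$, and~\eqref{eq:ni} gives $n_k=b_k$ for all $k\in W$. Consequently, $\nu(\abs{n_k+p\pi_k-b_k})\leq p+\eta/2\leq\eta$ for $k\in W$. By~\eqref{eq:robust}, $\nu(y_0)>\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The triple with $m^0\isdef0$, $\chi^0\isdef1$ and $b^0_k\isdef\theta/2$ for all $k$ is a stage. For $i\geq1$, obtain $(m^i,\chi^i,b^i)$ from the previous stage by Proposition~\ref{prop:stage} with $\varepsilon=2^{-i}$. Since $\norm{m^{i+1}-m^i}_\infty\leq\norm{b^i}_\infty\leq2^{-i}$, the functions $m^i$ converge uniformly to a continuous function $m$. It satisfies $\norm m_\infty\leq\theta$ and $\osc_jm\leq a(\abs j)$.

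The transition probabilities of the PCA $P_m$ lie between $(1-\theta)^2/4$ and $(1+\theta)^2/4$, and $\theta$ can be taken arbitrarily small. Its influences satisfy
\[
 \delta(j)\leq\theta\,\mathbf 1_{\{j=0\}}+\tfrac12\osc_jm\leq a(\abs j)\;.
\]
Each $P_{m^i}$ preserves $\lambda$, so $P_m$ does too, by Observation~\ref{obs:limit}. Finally, let $\nu_i$ be stationary for $P_{m^i+b^i}$, and let $\nu$ be a weak limit point of $(\nu_i)$. By the same observation, $\nu$ is stationary for $P_m$. By (S4), $\nu(y_0)\geq\theta/4$, whereas $\lambda(y_0)=0$.
\end{proof}

We leave two points open.

\begin{question}
Do Theorems~\ref{thm:PCA} and~\ref{thm:IPS} hold with $2$ in place of $\varrho$ for every marginal $q$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:sharp} have an analogue in continuous time? Without summability, one would also have to show that the rule determines a unique process.
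\end{question}

\end{document}
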